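\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\intRN}{\int_{\R^N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\cupl}{cupl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\smallskip\noindent{\sl Step #1: #2}\par\nopagebreak\noindent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Semi-classical states of Choquard equations at a potential well:
a short proof of existence, multiplicity and concentration}
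\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cingolani and Tanaka on the equation
$$ -\e^2\Delta v+V(x)v=\e^{-\alpha}(I_\alpha*F(v))f(v)\quad\hbox{in }\R^N . $$
Under conditions of Berestycki--Lions type, which allow $f$ to be sublinear at $0$,
there are at least $\cupl(K)+1$ positive solutions concentrating, as $\e\to0$, at the set
$K$ of minimum points of $V$ in a potential well.

The proof uses no penalization, no cut-off of solutions and no control of their tails.
We insert the variable potential into the Pohozaev functional of the limit problem.
The resulting functional is weakly lower semicontinuous on small balls, and on its zero set
the energy is a positive quadratic form. One inequality of Brezis--Lieb type then gives
both the lower energy bound and all the compactness that is needed.
\end{abstract}

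\section{Introduction}\label{sec:1}

This paper deals with the singularly perturbed Choquard equation
\begin{equation}\label{eq:main}
 -\e^2\Delta v+V(x)v=\frac1{\e^\alpha}(I_\alpha*F(v))f(v)\ \hbox{ in }\R^N,
 \qquad v>0,\quad v\in H^1(\R^N).
\end{equation}
Here $N\ge3$, $0<\alpha<N$, $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Riesz kernel and
$F(s)=\int_0^sf(t)\,dt$. The case $N=3$, $\alpha=2$, $f(s)=s$ models a polaron and a
self-gravitating quantum particle; see \cite{Lieb} and the survey \cite{MS3}.

For that case, Wei and Winter \cite{WW} constructed concentrating solutions by a
Lyapunov--Schmidt reduction. Moroz and Van Schaftingen \cite{MS2} used a nonlocal
penalization to treat $f(s)=|s|^{p-2}s$ with $p\ge2$ near local minima of $V$, and
Yang, Zhang and Zhang \cite{YZZ} treated general $f$ with $f(s)=o(s)$ at $0$.
The sublinear case was settled by Cingolani and Tanaka \cite{CT}, who later also studied
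maxima and saddle points \cite{CT2}. Recently Secchi \cite{Se} carried out a reduction for
sublinear powers when $\alpha=2$ and $V$ is a $C^1$ potential of small oscillation.

We work under the hypotheses of \cite{CT}. For the nonlinearity they are:
\begin{itemize}
\item[(f1)] $f:\R\to\R$ is continuous;
\item[(f2)] $|sf(s)|\le C\big(|s|^{\frac{N+\alpha}N}+|s|^{\frac{N+\alpha}{N-2}}\big)$ on $\R$;
\item[(f3)] $F(s)=o(|s|^{\frac{N+\alpha}N})$ as $s\to0$, and
 $F(s)=o(s^{\frac{N+\alpha}{N-2}})$ as $s\to+\infty$;
\item[(f4)] $F$ is positive somewhere;
\item[(f5)] $f(-s)=-f(s)$, and $f(s)>0$ for $s>0$.
\end{itemize}
For the potential they are:
\begin{itemize}
\item[(V1)] $V$ is continuous and $0<\underline V\le V\le\overline V<\infty$ on $\R^N$;
\item[(V2)] $m_0:=\inf_\Omega V<\inf_{\partial\Omega}V$ for some bounded domain $\Omega$.
\end{itemize}
The set $K=\{x\in\Omega;\,V(x)=m_0\}$ is nonempty and compact. Let $\check H^*$ denote
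Alexander--Spanier cohomology over a field $\F$. The cup-length $\cupl(K)$ is the largest
number of classes of positive degree in $\check H^*(K)$ whose product is nonzero, the empty
product being $1$. The limit problem at points of $K$ is
\begin{equation}\label{eq:limit}
 -\Delta U+m_0U=(I_\alpha*F(U))f(U),\qquad U\in H^1(\R^N).
\end{equation}

\begin{theorem}[Cingolani--Tanaka]\label{thm:main}
Assume (f1)--(f5) and (V1)--(V2). For every small $\e>0$, problem \eqref{eq:main} has
at least $\cupl(K)+1$ positive solutions $v^i_\e$, which concentrate in $K$ in the following
sense. Each $v_\e^i$ is continuous and attains its maximum. If $\e_j\to0$ and $x_j$ is any
maximum point of $v^i_{\e_j}$, then along a subsequence $x_j$ tends to a point of $K$, and
$v^i_{\e_j}(x_j+\e_j\,\cdot)$ converges, uniformly and in $H^1(\R^N)$, to a positive least
energy solution of \eqref{eq:limit}.
\end{theorem}

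\begin{remark}
This statement comprises Theorems 1.1 and 1.4 and Remark 1.6 of \cite{CT}. It applies to
$f(s)=|s|^{p-2}s$ for every $p\in(\frac{N+\alpha}N,\frac{N+\alpha}{N-2})$.
\end{remark}

Our purpose is to give a simpler proof. With $u(x)=v(\e x)$, we look for critical points of
$$ J_\e(u)=\frac12\intRN|\nabla u|^2+V(\e x)u^2\,dx-\frac12\intRN(I_\alpha*F(u))F(u)\,dx $$
near translated least energy solutions of \eqref{eq:limit}. The main obstacle is a lower
bound for the minimax levels. Since $V$ may be smaller than $m_0$ outside $\Omega$, the
functional $J_\e$ does not dominate the limit functional. Earlier proofs overcome this by
making the tail of $u$ negligible. This is done by penalization in \cite{BJ,CJT,MS2}, by an
exterior minimization problem in \cite{BT}, by an additional flow on an exterior domain in
\cite{CT}, and by a deformation designed to keep tails small in \cite{CT2}.

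We leave the tails as they are, and consider
$$ P_\e(u)=\frac{N-2}2\intRN|\nabla u|^2\,dx+\frac N2\intRN V(\e x)u^2\,dx
 -\frac{N+\alpha}2\intRN(I_\alpha*F(u))F(u)\,dx . $$
This is not the Pohozaev functional of $J_\e$, which would involve $\nabla V$, and solutions
need not satisfy $P_\e=0$. The set $\{P_\e=0\}$ serves only as a barrier that paths must cross.
On this set $J_\e$ coincides with a positive quadratic form, so a tail can only raise the
energy. Moreover, near a least energy solution the condition $P_\e\le0$ survives weak limits.
Together these two facts give the lower bound in a few lines
(Proposition~\ref{prop:est}\,(ii)). The inequality behind this argument, Lemma~\ref{lem:key},
also yields the Palais--Smale condition and the gradient estimate. Thus the long-range
interaction estimates, the decompositions along annuli and the tail operator of \cite{CT}
are all unnecessary.

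To our knowledge this use of $P_\e$ is new. The other ingredients have known sources.
The neighborhood of least energy solutions, the gradient estimate near its boundary and the
dilation paths go back to Byeon and Jeanjean \cite{BJ}. Pohozaev type functions of the
\emph{limit} problem detect intersections in \cite{BT,CJT,CT}, and the parameter space
$[1-s_0,1+s_0]\times K$ for the cup-length count is taken from \cite{CJT,CT}.
Lemma~\ref{lem:key} adapts the argument of Brezis and Lieb \cite{BL}; weak lower
semicontinuity on small balls is familiar in problems with critical growth, see for instance
\cite{FF}. The center of mass is the classical one of \cite{BC,CL}. We also use a form of the
Lusternik--Schnirelmann covering argument, and De Giorgi's iteration.
Apart from textbook facts, we quote only results of Moroz and Van Schaftingen \cite{MS1} on
the autonomous equation.

Section~\ref{sec:2} proves the semicontinuity inequality. Section~\ref{sec:3} treats the limit
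problem and defines the neighborhood in which we work. The energy and gradient estimates are
in Section~\ref{sec:4}, the deformation is in Section~\ref{sec:5}, and Section~\ref{sec:6}
completes the proof.

\section{Preliminaries}\label{sec:2}

We write $\|\cdot\|$ for the norm of $H^1=H^1(\R^N)$ and of its dual, and $\|\cdot\|_t$ for
the norm of $L^t(\R^N)$. Put
$$ 2^*=\frac{2N}{N-2},\qquad q=\frac{2N}{N+\alpha}\in(1,2),\qquad
 \sigma(s)=|s|^{\frac{N+\alpha}N}+|s|^{\frac{N+\alpha}{N-2}},$$
and $\calD(g,h)=\intRN(I_\alpha*g)h\,dx$. The Hardy--Littlewood--Sobolev and Sobolev
inequalities \cite{LL} give
\begin{equation}\label{eq:HLS}
 |\calD(g,h)|\le C\|g\|_q\|h\|_q,\qquad \|\sigma(u)\|_q\le C\sigma(\|u\|).
\end{equation}
\emph{From now on we redefine $f(s)=0$ for $s\le0$.} Then (f1)--(f4) still hold, and
$0\le F(s)\le C\sigma(s)$, $0\le sf(s)\le C\sigma(s)$.

Let $\calW$ be the set of continuous functions $W:\R^N\to[\underline V,\overline V]$.
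For $W\in\calW$ and $u\in H^1$ define
\begin{align*}
 J(W,u)&=\frac12\|\nabla u\|_2^2+\frac12\intRN Wu^2\,dx-\frac12\calD(F(u),F(u)),\\
 P(W,u)&=\frac{N-2}2\|\nabla u\|_2^2+\frac N2\intRN Wu^2\,dx-\frac{N+\alpha}2\calD(F(u),F(u)),\\
 T(W,u)&=\frac{\alpha+2}{2(N+\alpha)}\|\nabla u\|_2^2+\frac{\alpha}{2(N+\alpha)}\intRN Wu^2\,dx,
\end{align*}
so that
\begin{equation}\label{eq:JTP}
 J=T+\frac1{N+\alpha}P .
\end{equation}
We set $J_\e=J(V(\e\,\cdot),\cdot)$ and $P_\e=P(V(\e\,\cdot),\cdot)$.
The functional $J(W,\cdot)$ is of class $C^1$, with derivative
$$ J'(W,u)\varphi=\intRN\nabla u\cdot\nabla\varphi+Wu\varphi\,dx-\calD(F(u),f(u)\varphi). $$
Taking $\varphi=\min\{u,0\}$ shows that its critical points are nonnegative. Hence they solve
the equation with the original $f$.

\begin{lemma}\label{lem:key}
There are $r_0,c_0>0$ with the following property. Let $W_j,W\in\calW$ and $u_j,u\in H^1$ satisfy
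$$ W_j\to W\ \hbox{pointwise},\qquad u_j\to u\ \hbox{weakly in $H^1$ and a.e.},\qquad
 \|u_j-u\|\le r_0 . $$
\begin{itemize}
\item[(i)] If $G(W,u)$ stands for any one of $P(W,u)$, $T(W,u)$, $J'(W,u)u$, then
$$ G(W_j,u_j)\ge G(W,u)+c_0\|u_j-u\|^2+o(1). $$
\item[(ii)] If $\|J'(W_j,u_j)\|\to0$, then $J'(W,u)=0$ and $u_j\to u$ strongly in $H^1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each of the three functionals has the form
$$ G(W,u)=c_1\|\nabla u\|_2^2+c_2\intRN Wu^2\,dx-\calD(F(u),g(u)), $$
where $c_1,c_2>0$, $g$ is continuous and $|g|\le C\sigma$. Put $z_j=u_j-u$ and take $r_0\le1$.
Since $W_ju\to Wu$ in $L^2$ and $z_j\rightharpoonup0$,
\begin{equation}\label{eq:quad}
\begin{split}
 \|\nabla u_j\|_2^2&=\|\nabla u\|_2^2+\|\nabla z_j\|_2^2+o(1),\\
 \intRN W_ju_j^2\,dx&\ge\intRN Wu^2\,dx+\underline V\|z_j\|_2^2+o(1).
\end{split}
\end{equation}
Next, $|g(u_j)-g(u)|\le C_1(\sigma(z_j)+\sigma(u))$ with $C_1$ depending only on $N,\alpha,g$.
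The functions $\big(|g(u_j)-g(u)|-C_1\sigma(z_j)\big)_+$ tend to $0$ a.e.\ and are bounded by
$C_1\sigma(u)\in L^q$. So they tend to $0$ in $L^q$, and by \eqref{eq:HLS}
$$ \|g(u_j)-g(u)\|_q\le C\|z_j\|^{1+\frac\alpha N}+o(1). $$
Also $g(u_j)\rightharpoonup g(u)$ in $L^q$, because this sequence is bounded and converges
a.e. Both statements hold for $F$ as well. Therefore
\begin{align*}
 \calD(F(u_j),g(u_j))-\calD(F(u),g(u))&=\calD\big(F(u_j)-F(u),\,g(u_j)-g(u)\big)+o(1)\\
 &\le Cr_0^{2\alpha/N}\|z_j\|^2+o(1),
\end{align*}
where $C$ does not depend on $u$ or on the sequences. For small $r_0$, this and
\eqref{eq:quad} give (i).

(ii) Let $\varphi\in C_0^\infty(\R^N)$. By (f2), $|f(s)|^q\le C(1+|s|^\theta)$ with
$\theta=2^*\frac{\alpha+2}{N+\alpha}<2^*$. Rellich's theorem thus gives
$f(u_j)\varphi\to f(u)\varphi$ in $L^q$. As $F(u_j)\rightharpoonup F(u)$ in $L^q$, we obtain
$J'(W,u)\varphi=\lim J'(W_j,u_j)\varphi=0$. Now (i), applied to $J'(W,u)u$, reads
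$o(1)\ge c_0\|u_j-u\|^2$.
\end{proof}

\section{The limit problem}\label{sec:3}

\subsection{Least energy solutions and their dilations}

Let $L=J(m_0,\cdot)$, and set
$$ E=\inf\{L(u);\,u\ne0,\ L'(u)=0\},\qquad \calG=\{u\ne0;\,L'(u)=0,\ L(u)=E\}. $$
The following facts hold under (f1)--(f4). They are proved in \cite[Sections 2--4]{MS1} for
the potential $1$. Other constant potentials reduce to this one by dilating $x$ and
multiplying $f$ by a constant.

\begin{proposition}[Moroz--Van Schaftingen]\label{prop:MS}\
\begin{itemize}
\item[(i)] If $a>0$ is a constant and $J'(a,u)=0$, then $P(a,u)=0$.
\item[(ii)] $\calG\ne\emptyset$, and $E$ is the mountain pass level of $L$: it is the infimum
of $\max L\circ\gamma$ over the paths $\gamma\in C([0,1],H^1)$ with $\gamma(0)=0$ and
$L(\gamma(1))<0$.
\item[(iii)] Every sequence in $\calG$ has a subsequence which, after translations, converges
in $H^1$ to an element of $\calG$.
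\end{itemize}
\end{proposition}

It is also shown in \cite{MS1} that, for the original odd $f$, least energy solutions exist and
do not change sign. So redefining $f$ has not changed $E$, and the elements of $\calG$ are
least energy solutions of the original problem \eqref{eq:limit}.

We write $u^s=u(\cdot/s)$ for $s>0$.

\begin{lemma}\label{lem:dil}\
\begin{itemize}
\item[(i)] Let $a\ge m_0$ be a constant. If $u\ne0$ and $P(a,u)\le0$, then $T(a,u)\ge E$,
with strict inequality when $a>m_0$.
\item[(ii)] If $\omega\in\calG$ and $s\ne1$, then $L(\omega^s)<E$ and $(s-1)P(m_0,\omega^s)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be as in (i). Then $P(m_0,u)\le0$ and $D:=\calD(F(u),F(u))>0$. We have
\begin{align*}
 s\frac d{ds}L(u^s)&=P(m_0,u^s)\\
 &=\frac{s^{N+\alpha}}2\Big[(N-2)s^{-\alpha-2}\|\nabla u\|_2^2+Nm_0s^{-\alpha}\|u\|_2^2-(N+\alpha)D\Big].
\end{align*}
The bracket decreases strictly from $+\infty$ and is nonpositive at $s=1$. So it has a single
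zero $s_*\le1$, which is the strict global maximum point of $L(u^s)$. Moreover $u^s\to0$ in
$H^1$ as $s\to0$, and $L(u^s)\to-\infty$ as $s\to\infty$. By Proposition~\ref{prop:MS}\,(ii)
and \eqref{eq:JTP},
$$ E\le L(u^{s_*})=T(m_0,u^{s_*})\le T(m_0,u)\le T(a,u), $$
and the last inequality is strict if $a>m_0$. For $u=\omega\in\calG$ we have $s_*=1$ by
Proposition~\ref{prop:MS}\,(i), which gives (ii).
\end{proof}

\subsection{A neighborhood and a center of mass}\label{sec:3.2}

Let $\ell=\cupl(K)$ and $K_d=\{x;\,\dist(x,K)\le d\}$. By the continuity of
Alexander--Spanier cohomology \cite[Chapter 6]{Sp}, every class on $K$ extends to $K_d$ for
small $d$. So we can fix $d>0$ with $K_d\subset\Omega$, and classes
$\gamma_1,\dots,\gamma_\ell\in\check H^*(K_{2d})$ of positive degree, such that
\begin{equation}\label{eq:cup}
 \gamma=\gamma_1\smile\dots\smile\gamma_\ell\quad\hbox{satisfies}\quad\gamma|_K\ne0 .
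\end{equation}
Choose $R_0$ with $\Omega\subset\{|x|\le R_0\}$, and let $\xi$ be the nearest point projection
of $\R^N$ onto this ball. By Proposition~\ref{prop:MS}\,(iii),
$\kappa=\inf_{\omega\in\calG}\|\omega\|_2$ is positive. Fix $r>0$ with
$$ 4r\le\min\{r_0,\kappa\},\qquad 64R_0r^2<d\kappa^2 . $$
There is a \emph{finite} set $S\subset\calG$ such that every element of $\calG$ is at distance
less than $r$ from a translate of an element of $S$. Indeed, otherwise $\calG$ would contain a
sequence in which each term is at distance at least $r$ from all translates of the preceding
ones, contrary to Proposition~\ref{prop:MS}\,(iii). Define
$$ \rho_\e(u)=\min_{\omega\in S,\ p\in K_d}\|u-\omega(\cdot-p/\e)\|,\qquad
 \calN_\e=\{u\in H^1;\,\rho_\e(u)\le2r\}. $$
The function $\rho_\e$ is $1$-Lipschitz, and $\|u\|_2\ge\kappa/2$ on $\calN_\e$. Hence
$$ \beta_\e(u)=\frac1{\|u\|_2^2}\intRN\xi(\e x)u^2\,dx $$
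is continuous on $\calN_\e$.

\begin{lemma}\label{lem:bar}
For small $\e$, we have $|\beta_\e(u)-p|\le d$ whenever $\|u-\omega(\cdot-p/\e)\|\le2r$ with
$\omega\in S$ and $p\in K_d$. In particular $\beta_\e(\calN_\e)\subset K_{2d}$.
\end{lemma}

\begin{proof}
Write $u(\cdot+p/\e)=\omega+\varphi$. Since $|\xi(p+\e x)-p|\le\min\{\e|x|,2R_0\}$,
$$ |\beta_\e(u)-p|\le\frac8{\kappa^2}\intRN\min\{\e|x|,2R_0\}(\omega^2+\varphi^2)\,dx
 \le o(1)+\frac{64R_0r^2}{\kappa^2}, $$
uniformly in $u$, $\omega$ and $p$.
\end{proof}

\section{Energy and gradient estimates}\label{sec:4}

\begin{proposition}\label{prop:est}
Let $u_j\in\calN_{\e_j}$.
\begin{itemize}
\item[(i)] If $\e_j=\e$ is fixed and $J_\e'(u_j)\to0$, then $(u_j)$ has a convergent subsequence.
\item[(ii)] If $\e_j\to0$ and $P_{\e_j}(u_j)=0$, then $\liminf J_{\e_j}(u_j)\ge E$.
\item[(iii)] If $\e_j\to0$, $J'_{\e_j}(u_j)\to0$ and $\limsup J_{\e_j}(u_j)\le E$, then along a
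subsequence there are points $p_j\to p\in K$ such that $u_j(\cdot+p_j/\e_j)\to U\in\calG$
in $H^1$. Moreover $\rho_{\e_j}(u_j)<r$ for large $j$ in this subsequence.
\end{itemize}
\end{proposition}

\begin{proof}
In case (ii), first pass to a subsequence realizing the lower limit. In all cases, along a
subsequence, there are $\omega\in S$ and $p_j\to p$ in $K_d$ such that
$w_j=u_j(\cdot+p_j/\e_j)$ satisfies $\|w_j-\omega\|\le2r$ and $w_j\to U$ weakly and a.e.
Then $\|U-\omega\|\le2r$, so
$$ U\ne0,\qquad\|w_j-U\|\le4r\le r_0 . $$
The potentials $W_j=V(p_j+\e_j\,\cdot)$ converge pointwise. The limit is $V(p+\e\,\cdot)$ in
case (i), and the constant $a=V(p)\ge m_0$ in the other two cases. Thus Lemma~\ref{lem:key}
applies to $W_j$ and $w_j$.

(i) Lemma~\ref{lem:key}\,(ii) gives $w_j\to U$. Hence $u_j\to U(\cdot-p/\e)$.

(ii) Lemma~\ref{lem:key}\,(i) gives $P(a,U)\le0$. By \eqref{eq:JTP},
Lemma~\ref{lem:key}\,(i) and Lemma~\ref{lem:dil}\,(i),
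$$ J_{\e_j}(u_j)=T(W_j,w_j)\ge T(a,U)+o(1)\ge E+o(1). $$

(iii) Lemma~\ref{lem:key}\,(ii) gives $w_j\to U$ and $J'(a,U)=0$. Hence $P(a,U)=0$ and
$$ T(a,U)=J(a,U)=\lim J_{\e_j}(u_j)\le E . $$
Lemma~\ref{lem:dil}\,(i) forces $a=m_0$ and $L(U)=E$, that is, $p\in K$ and $U\in\calG$.
Finally, choose $\omega'\in S$ and $y\in\R^N$ with $\|U-\omega'(\cdot-y)\|<r$. For large $j$
we have $p_j+\e_jy\in K_d$, and so $\rho_{\e_j}(u_j)\le\|w_j-\omega'(\cdot-y)\|<r$.
\end{proof}

\begin{corollary}\label{cor:grad}
There is $\mu>0$ such that, for all small $\e$,
$$ \|J_\e'(u)\|\ge\mu\quad\hbox{whenever}\quad r\le\rho_\e(u)\le2r\ \hbox{ and }\ J_\e(u)\le E+\mu . $$
\end{corollary}

\begin{proof}
Counterexamples with $\mu=1/j$ and $\e_j<1/j$ would contradict Proposition~\ref{prop:est}\,(iii).
\end{proof}

\section{A deformation flow}\label{sec:5}

Fix $\omega\in S$ and $s_0\in(0,1)$ such that $\|\omega^s-\omega\|<r$ for $|s-1|\le s_0$. Let
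$$ Q=[1-s_0,1+s_0]\times K,\qquad \Phi_\e(s,p)=\omega^s(\cdot-p/\e). $$
The map $\Phi_\e:Q\to\{\rho_\e<r\}$ is continuous. Since $V=m_0$ on $K$, dominated convergence
shows that, uniformly on $Q$ as $\e\to0$,
$$ J_\e(\Phi_\e(s,p))\to L(\omega^s),\qquad P_\e(\Phi_\e(s,p))\to P(m_0,\omega^s). $$
By Lemma~\ref{lem:dil}\,(ii), $E_\e:=\max_QJ_\e\circ\Phi_\e$ tends to $E$, and we can fix
$\delta\in(0,\mu)$ with
$$ 3\delta<\mu r/2,\qquad L(\omega^{1\pm s_0})<E-2\delta . $$
Now fix any $\e$ so small that Lemma~\ref{lem:bar} and Corollary~\ref{cor:grad} apply,
$E_\e\le E+\delta$, and
\begin{gather}
 J_\e\le E-2\delta\ \hbox{ and }\ \pm P_\e<0\quad\hbox{on }\Phi_\e(\{1\pm s_0\}\times K),\label{eq:ends}\\
 J_\e>E-\delta\quad\hbox{on }\calN_\e\cap\{P_\e=0\}.\label{eq:barrier}
\end{gather}
The last condition is provided by Proposition~\ref{prop:est}\,(ii). Set
$$ \calX_\e=\{u\in\calN_\e;\,J_\e(u)\le E_\e\},\qquad\calK_\e=\{u\in\calX_\e;\,J_\e'(u)=0\}. $$

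\begin{proposition}\label{prop:cover}
Suppose that $\calK_\e=\{u_1,\dots,u_k\}$ is finite, possibly empty. Then $Q$ is covered by
relatively open sets $A_+,A_-,O_1,\dots,O_k$ such that
\begin{itemize}
\item[(i)] $A_+\cap A_-=\emptyset$ and $\{1\pm s_0\}\times K\subset A_\pm$;
\item[(ii)] each restriction $\Phi_\e:O_i\to\calN_\e$ is homotopic to a constant map.
\end{itemize}
\end{proposition}

\begin{proof}
We denote open balls in $H^1$ by $B(u,R)$. By Proposition~\ref{prop:est}\,(i), $\|J_\e'\|$ has
a positive lower bound on every closed subset of $\calX_\e$ that misses $\calK_\e$.

\step1{Construction of the flow.}
Corollary~\ref{cor:grad} gives $\rho_\e(u_i)<r$. Choose $R>0$ such that the closures of the
balls $B(u_i,2R)$ are disjoint and lie in $\calN_\e$. There is $\mu_1>0$ such that
$\|J_\e'\|\ge\mu_1$ on each set $\{u\in\calX_\e;\,R\le\|u-u_i\|\le2R\}$. Choose $\tau\in(0,R)$
such that the oscillation of $J_\e$ on each $B(u_i,\tau)$ is less than $\mu_1R/2$. On the
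closed set
$$ Y=\{u\in\calX_\e;\,J_\e(u)\ge E-\delta\}\setminus\bigcup_iB(u_i,\tau) $$
we have $\|J_\e'\|\ge\mu_2$ for some $\mu_2>0$.

Let $\calV$ be a pseudo-gradient field \cite[Lemma 2.2]{W}: it is locally Lipschitz on
$\{J'_\e\ne0\}$, with $\|\calV\|\le2\|J_\e'\|$ and $J_\e'\calV\ge\|J_\e'\|^2$.
Let $\phi:H^1\to[0,1]$ be locally Lipschitz, equal to $1$ on $Y$, and equal to $0$ near the
closed set $\{J_\e'=0\}\cup\{J_\e\le E-2\delta\}$, which is disjoint from $Y$. The problem
$$ \dot\eta=-\phi(\eta)\frac{\calV(\eta)}{\|\calV(\eta)\|},\qquad\eta(0,z)=\Phi_\e(z) $$
defines a continuous map $\eta:[0,\infty)\times Q\to H^1$, and
\begin{equation}\label{eq:descent}
 \frac d{dt}J_\e(\eta)\le-\frac12\|J_\e'(\eta)\|\,\|\dot\eta\| .
\end{equation}
Points with $J_\e\le E-2\delta$ do not move. So the total loss of energy along any orbit
$\eta(\cdot,z)$ is at most $3\delta$.

\step2{Three properties of the orbits.}
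(a) \emph{Every orbit stays in $\calX_\e$.} It starts in $\{\rho_\e<r\}$, and to leave it must
travel a length at least $r$ inside $\{r\le\rho_\e\le2r\}$. By Corollary~\ref{cor:grad} and
\eqref{eq:descent}, this would cost energy at least $\mu r/2>3\delta$.

(b) \emph{Between two visits to $B(u_i,\tau)$, an orbit stays in $B(u_i,2R)$.} Otherwise it
would cross $\{R\le\|u-u_i\|\le2R\}$ and lose energy at least $\mu_1R/2$ between the two
visits. This is excluded by the choice of $\tau$.

(c) \emph{No orbit stays in $Y$ throughout $[0,t_*]$, where $t_*=8\delta/\mu_2$.} Its speed
would be $1$, so it would lose energy at least $4\delta$.

\step3{The covering.}
Put $\theta_i(t,z)=(\tau-\|\eta(t,z)-u_i\|)_+$ and
$$ A_\pm=\{z\in Q;\,\pm P_\e(\eta(t_*,z))<0\},\qquad
 O_i=\Big\{z\in Q;\,\int_0^{t_*}\theta_i(t,z)\,dt>0\Big\}. $$
These sets are open in $Q$, and (i) follows from \eqref{eq:ends}.
Let $z\notin A_+\cup A_-$. Then $P_\e(\eta(t_*,z))=0$, so by (a) and \eqref{eq:barrier} the
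energy of $\eta(\cdot,z)$ exceeds $E-\delta$ on $[0,t_*]$. By (c), the orbit visits some
$B(u_i,\tau)$ during this time, which means that $z\in O_i$. Thus the sets cover $Q$.

For $z\in O_i$, consider the mean time of visit
$$ t_i(z)=\int_0^{t_*}t\,\theta_i(t,z)\,dt\Big/\int_0^{t_*}\theta_i(t,z)\,dt . $$
It depends continuously on $z$ and lies between two times at which the orbit is in
$B(u_i,\tau)$. By (a) and (b), the homotopy $(\lambda,z)\mapsto\eta(\lambda t_i(z),z)$,
$0\le\lambda\le1$, deforms $\Phi_\e|_{O_i}$ within $\calN_\e$ to a map into the ball
$B(u_i,2R)\subset\calN_\e$. Since the ball is convex, (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:6}

\subsection{Existence and multiplicity}

\begin{proposition}\label{prop:count}
For small $\e$, the set $\calK_\e$ has at least $\ell+1$ elements.
\end{proposition}

\begin{proof}
Suppose not. Adding empty sets if necessary, we obtain from Proposition~\ref{prop:cover} a
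covering $A_+,A_-,O_1,\dots,O_\ell$ of $Q$. Put $O=O_1\cup\dots\cup O_\ell$, and define
$\pi:Q\to K_{2d}$ by $\pi(s,p)=p$.

By Lemma~\ref{lem:bar}, $\pi$ is homotopic to $\beta_\e\circ\Phi_\e$ along segments in $K_{2d}$.
Hence $\pi|_{O_i}$ is homotopic to a constant, and $\pi^*\gamma_i$ vanishes on $O_i$.
So $\pi^*\gamma_i$ comes from $\check H^*(Q,O_i)$. The product $\pi^*\gamma$ then comes from
$\check H^*(Q,O)$, and therefore vanishes on $O$.

The open sets $O\cup A_+$ and $O\cup A_-$ cover $Q$, and their intersection is $O$. By the
Mayer--Vietoris sequence, there is $\zeta\in\check H^*(Q)$ which restricts to $\pi^*\gamma$ on
$O\cup A_+$ and to $0$ on $O\cup A_-$. The two maps $\iota_\pm:K\to Q$,
$\iota_\pm(p)=(1\pm s_0,p)$, are homotopic and take values in $A_\pm$. Consequently
$$ \gamma|_K=\iota_+^*\zeta=\iota_-^*\zeta=0, $$
which contradicts \eqref{eq:cup}.
\end{proof}

\begin{remark}
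The existence of one solution needs no cohomology. If $\calK_\e$ were empty, $A_+$ and $A_-$
would disconnect each segment $[1-s_0,1+s_0]\times\{p\}$.
\end{remark}

\subsection{Positivity and concentration}

It remains to pass from convergence in $H^1$ to uniform convergence.

\begin{lemma}\label{lem:reg}
Let $W_j\in\calW$ and $J'(W_j,w_j)=0$, and suppose that $(w_j)$ converges in $H^1$. Then
$w_j\in C^1(\R^N)$ and $\sup_j(\|w_j\|_\infty+\|\nabla w_j\|_\infty)<\infty$.
\end{lemma}

\begin{proof}
Write $w=w_j\ge0$ and $\bar p=\frac{N+\alpha}{N-2}$. For $\lambda\ge1$, let $\chi$ be the
characteristic function of $\{w>\lambda\}$, and put $y(\lambda)=\intRN\chi w^{2^*}dx$.
The constants below do not depend on $j$ or $\lambda$.

Splitting $I_\alpha$ at $|x|=R$ and using H\"older's inequality, we get
$$ \|I_\alpha*h\|_\infty\le C\big(R^\alpha\|h\|_\infty+R^{-\frac{N-\alpha}2}\|h\|_q\big). $$
For $h=(1-\chi)F(w)$ we have $\|h\|_\infty\le C\lambda^{\bar p}$ and $\|h\|_q\le C$.
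The choice $R=\lambda^{-2/(N-2)}$ gives
\begin{equation}\label{eq:low}
 \|I_\alpha*((1-\chi)F(w))\|_\infty\le C\lambda^{2^*-\bar p}.
\end{equation}
Test the equation with $(w-\lambda)_+$. Both $f(w)(w-\lambda)_+$ and $\chi F(w)$ are at most
$C\chi w^{\bar p}$, and $\bar pq=2^*$. So \eqref{eq:low} and \eqref{eq:HLS} give
$$ \|\nabla(w-\lambda)_+\|_2^2\le C\lambda^{2^*-\bar p}\intRN\chi w^{\bar p}\,dx+Cy(\lambda)^{2/q}
 \le Cy(\lambda), $$
where we used that $2^*>\bar p$, $2/q>1$ and $y$ is bounded. For $\lambda'>\lambda$ we have
$w\le\frac{\lambda'}{\lambda'-\lambda}(w-\lambda)$ on $\{w>\lambda'\}$. By Sobolev's inequality,
$$ y(\lambda')\le C\Big(\frac{\lambda'}{\lambda'-\lambda}\Big)^{2^*}y(\lambda)^{\frac N{N-2}} . $$
Thus the numbers $y_n=y((2-2^{-n})\lambda)$ satisfy $y_{n+1}\le C_2\,2^{2^*n}y_n^{N/(N-2)}$.
Since $(w_j)$ converges in $L^{2^*}$, we can choose one $\lambda$ such that
$C_2\,y_0^{2/(N-2)}\le2^{-N}$ for all $j$. Induction then gives $y_n\le2^{-Nn}y_0$, and hence
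$w\le2\lambda$.

Now \eqref{eq:low}, at the level $2\lambda$, bounds $I_\alpha*F(w)$ uniformly. So $w$ and
$\Delta w$ are uniformly bounded, and interior estimates for the Laplacian \cite{GT} finish
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u\in\calK_\e$ or $u\in\calG$; in both cases $u\ne0$ and $u\ge0$. By Lemma~\ref{lem:reg}
for a constant sequence, $u$ is Lipschitz. As $u\in L^2$, it tends to $0$ at infinity and
attains its maximum. Since $-\Delta u+\overline Vu\ge0$, the strong maximum principle
\cite[Theorem 8.19]{GT} gives $u>0$. By Proposition~\ref{prop:count}, the functions
$v=u(\cdot/\e)$ with $u\in\calK_\e$ provide at least $\cupl(K)+1$ positive solutions of
\eqref{eq:main}.

Let $\e_j\to0$, $u_j\in\calK_{\e_j}$ and $v_j=u_j(\cdot/\e_j)$. Since $E_{\e_j}\to E$,
Proposition~\ref{prop:est}\,(iii) applies. Along a subsequence, $p_j\to p\in K$ and
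$$ w_j=v_j(p_j+\e_j\,\cdot)\to U\in\calG\quad\hbox{in }H^1 . $$
By Lemma~\ref{lem:reg} the $w_j$ are uniformly Lipschitz, so their convergence in $L^2$ implies
uniform convergence. If $x_j$ is a maximum point of $v_j$, then $z_j=(x_j-p_j)/\e_j$ is a
maximum point of $w_j$, and $U(z_j)\to\max U>0$. Thus $(z_j)$ is bounded, and we may assume
$z_j\to z$. It follows that $x_j\to p\in K$ and that
$$ v_j(x_j+\e_j\,\cdot)=w_j(\cdot+z_j)\to U(\cdot+z)\in\calG, $$
uniformly and in $H^1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} V. Benci and G. Cerami, The effect of the domain topology on the number of
positive solutions of nonlinear elliptic problems, Arch. Rational Mech. Anal. 114 (1991), 79--93.

\bibitem{BL} H. Brezis and E. H. Lieb, A relation between pointwise convergence of functions
and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BJ} J. Byeon and L. Jeanjean, Standing waves for nonlinear Schr\"odinger equations
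with a general nonlinearity, Arch. Ration. Mech. Anal. 185 (2007), 185--200.

\bibitem{BT} J. Byeon and K. Tanaka, Semi-classical standing waves for nonlinear Schr\"odinger
equations at structurally stable critical points of the potential, J. Eur. Math. Soc. 15
(2013), 1859--1899.

\bibitem{CJT} S. Cingolani, L. Jeanjean and K. Tanaka, Multiplicity of positive solutions of
nonlinear Schr\"odinger equations concentrating at a potential well, Calc. Var. Partial
Differential Equations 53 (2015), 413--439.

\bibitem{CL} S. Cingolani and M. Lazzo, Multiple semiclassical standing waves for a class of
nonlinear Schr\"odinger equations, Topol. Methods Nonlinear Anal. 10 (1997), 1--13.

\bibitem{CT} S. Cingolani and K. Tanaka, Semi-classical states for the nonlinear Choquard
equations: existence, multiplicity and concentration at a potential well, Rev. Mat. Iberoam.
35 (2019), 1885--1924; arXiv:1708.02356.

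\bibitem{CT2} S. Cingolani and K. Tanaka, Semi-classical analysis around local maxima and
saddle points for degenerate nonlinear Choquard equations, J. Geom. Anal. 33 (2023).

\bibitem{FF} F. Faraci and C. Farkas, A quasilinear elliptic problem involving critical Sobolev
exponents, Collect. Math. 66 (2015), 243--259.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second
Order, 2nd ed., Springer, 1983.

\bibitem{Lieb} E. H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's
nonlinear equation, Stud. Appl. Math. 57 (1977), 93--105.

\bibitem{LL} E. H. Lieb and M. Loss, Analysis, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{MS1} V. Moroz and J. Van Schaftingen, Existence of groundstates for a class of
nonlinear Choquard equations, Trans. Amer. Math. Soc. 367 (2015), 6557--6579; arXiv:1212.2027.

\bibitem{MS2} V. Moroz and J. Van Schaftingen, Semi-classical states for the Choquard equation,
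Calc. Var. Partial Differential Equations 52 (2015), 199--235.

\bibitem{MS3} V. Moroz and J. Van Schaftingen, A guide to the Choquard equation, J. Fixed Point
Theory Appl. 19 (2017), 773--813.

\bibitem{Se} S. Secchi, Perturbation results for the Choquard equation in the sublinear case,
arXiv:2611.22590 (2026).

\bibitem{Sp} E. H. Spanier, Algebraic Topology, McGraw-Hill, 1966.

\bibitem{WW} J. Wei and M. Winter, Strongly interacting bumps for the Schr\"odinger--Newton
equations, J. Math. Phys. 50 (2009), 012905.

\bibitem{W} M. Willem, Minimax Theorems, Birkh\"auser, 1996.

\bibitem{YZZ} M. Yang, J. Zhang and Y. Zhang, Multi-peak solutions for nonlinear Choquard
equation with a general nonlinearity, Commun. Pure Appl. Anal. 16 (2017), 493--512.

\end{thebibliography}

\end{document}
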